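# A short proof of the Gumbel separation profile on spheres and projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulibaly-Pasquier proved that Brownian motion on high-dimensional spheres and projective spaces has a Gumbel cutoff profile in separation. We give an elementary proof that treats all four families at once. The Laplacian acts on the normalized powers of $\cos^2(r/2)$ by a two-term recursion, where $r$ is the distance to the starting point. By induction, the separation is the tail of a sum of independent exponential variables. A variance bound then compares this sum with a maximum of exponential variables. The proof uses no dual diffusion, spectral expansion, special function or heat kernel monotonicity. It also gives the profile on the flat torus.

## 1. Introduction

### The theorem

Let $M=M^n$ be one of $\mathbb S^n$, $\mathbb P^n(\mathbb R)$, $\mathbb P^n(\mathbb C)$, $\mathbb P^n(\mathbb H)$. As in [CP], $n$ is the **real** dimension and the metric is scaled to have diameter $\pi$. Let $\mu$ be the uniform probability measure on $M$. Let $X$ be Brownian motion with generator $\Delta$, started at a point $o$. Its separation from equilibrium is
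$$
s_n(t)=\operatorname*{ess\,sup}_{\mu}\Big(1-\frac{d\mathcal L(X_t)}{d\mu}\Big),\qquad t>0.
$$
We put $s_n(t)=1$ for $t\le 0$. The constants $a$, $q$ and $\delta=\frac{n+q}{2}-1$ are as follows.

| $M$ | $\mathbb S^n$ | $\mathbb P^n(\mathbb R)$ | $\mathbb P^n(\mathbb C)$ | $\mathbb P^n(\mathbb H)$ |
|---|---|---|---|---|
| $a$ | $1$ | $2$ | $2$ | $2$ |
| $q$ | $n$ | $1$ | $2$ | $4$ |
| $\delta$ | $n-1$ | $(n-1)/2$ | $n/2$ | $n/2+1$ |

Recall that there is a *$(t_n,b_n)$ cutoff* if $b_n=o(t_n)$ and
$$
\lim_{c\to\infty}\limsup_n s_n(t_n+cb_n)=0,\qquad \lim_{c\to\infty}\liminf_n s_n(t_n-cb_n)=1.
$$
The window $b_n$ is *strongly optimal* if, for every $c>0$,
$$
0<\liminf_n s_n(t_n+cb_n)\le\limsup_n s_n(t_n-cb_n)<1 .
$$

**Theorem 1** (Coulibaly-Pasquier [CP]). *In each of the four families,*
$$
\lim_{n\to\infty}s_n\Big(\frac{a\ln n+c}{n}\Big)=\Phi(c):=1-\exp\Big(-\frac{e^{-c/a}}{a}\Big),
$$
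*uniformly in $c\in\mathbb R$. There is an $(\frac{a\ln n}{n},\frac1n)$ cutoff, and its window is strongly optimal.*

This is the main theorem of [CP], where uniformity is stated on compact sets. We deduce it from an exact formula. Throughout, $E_1,E_2,\dots$ are independent exponential variables of mean $1$.

**Proposition 2.** *For each of the spaces above, including the circle $\mathbb S^1$, and for every $t$,*
$$
s_n(t)=\mathbf P(T>t),\qquad\text{where}\quad T=\sum_{m\ge1}\frac{E_m}{m(m+\delta)} .
$$

### Previous work

Arnaudon, Coulibaly-Pasquier and Miclo [ACM] proved separation cutoff on spheres. Bénéfice and Coulibaly-Pasquier [BC] obtained cutoff with window $1/n$ in all four families.

The only complete proof of Theorem 1 that I know is the one in [CP]. It couples $X$ with a ball-valued dual process and diagonalizes the Green operator of the dual. It then computes high moments of the covering time with Jacobi polynomials and inverts a Laplace transform. Finally it passes to the limit in the resulting alternating series.

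Shorter routes can be assembled from the literature, each by quoting a substantial result.

1. **Monotonicity and spectral expansion.** A remark in [CP, §3.2] notes that, on the sphere, the same series follows from the eigenfunction expansion of the heat kernel and its radial monotonicity (Cheeger and Yau [CY]). This route also needs the eigenvalue multiplicities and a bound on the terms of the series that is uniform in $n$.

2. **One-dimensional duality.** For birth and death chains started at an endpoint, separation is the tail of a sum of independent variables determined by the spectrum (Diaconis and Fill [DF]). Diaconis and Saloff-Coste [DS] used this to study cutoff and its shape. Fill and Lyzinski [FL] developed the analogue for diffusions on an interval, using a dual diffusion, approximation by chains and a spectral theorem for hitting times.

3. **The Wright–Fisher transition density.** The radial part of $X$ is, after a change of variable, a Wright–Fisher diffusion; see [MMU] for the sphere. Its transition density is a mixture of beta densities, weighted by a pure death process started from infinity [Ta, EG, GS].

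### What is new

The contribution is the proof. Proposition 2 is the formula suggested by route 2, and it can be read off from the expansion in route 3, so I do not claim it as a new fact. The key identity (3) below is a special case of the classical duality behind route 3 (see [GS, §2]), which is the source of the idea.

The point is that this single identity, checked by differentiation, replaces all the theorems above. One induction both locates the minimum of the heat kernel and computes it. A comparison with Rényi's representation of a maximum of exponentials [Ré] then gives the limit, with no alternating series to control and no case analysis. Rényi's formula comes out of the same induction. None of the results in routes 1–3 is used.

### Background used

Apart from elementary probability, we use two textbook facts.

**(A) The heat kernel** (see [Hs]). On a closed connected Riemannian manifold,
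$$
P_tf(x):=\mathbf E_xf(X_t)=\int p_t(x,z)f(z)\,\mu(dz)\qquad(t>0),
$$
where $p_t$ is continuous and symmetric. For smooth $f$ we have $\int\Delta f\,d\mu=0$, and $\frac{d}{dt}P_tf=P_t\Delta f$ for $t\ge0$. By continuity and symmetry of $p_t$,
$$
s_n(t)=1-\min_{x\in M}p_t(x,o).\tag{1}
$$

**(B) The radial Laplacian** (see [He]; this is also the starting point of [CP, §3.1]). Let $r=d(o,\cdot)$. For $0<r<\pi$, the geodesic sphere of radius $r$ has area proportional to $\sin^{n-1}(r/2)\cos^{q-1}(r/2)$. So, on the dense open set $\{0<r<\pi\}$,
$$
\Delta f(r)=f''(r)+\Big(\frac{n-1}{2}\cot\frac r2-\frac{q-1}{2}\tan\frac r2\Big)f'(r).\tag{2}
$$

## 2. The exact formula

**Lemma 3.** *Let $\lambda_1,\lambda_2,\ldots>0$ and $T_m=\sum_{k=1}^mE_k/\lambda_k$. Suppose that $u_0\equiv1$ and that the functions $u_m\in C^1[0,\infty)$ satisfy*
$$
u_m'=\lambda_m(u_{m-1}-u_m),\qquad u_m(0)\ge0\qquad(m\ge1).
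$$
*Then $u_m(t)\ge\mathbf P(T_m\le t)$ for all $m$ and all $t\ge0$. Equality holds if $u_k(0)=0$ for every $k\ge1$.*

*Proof.* Solving the linear equation gives
$$
u_m(t)=e^{-\lambda_mt}u_m(0)+\int_0^t\lambda_me^{-\lambda_mv}\,u_{m-1}(t-v)\,dv .
$$
Conditioning on $E_m$ shows that the functions $\mathbf P(T_m\le t)$ satisfy the same recursion without the first term. Both claims follow by induction from $T_0=0$. ∎

**Proof of Proposition 2.** Since $0<T<\infty$ almost surely, only $t>0$ needs proof. Put $\lambda_m=m(m+\delta)$ and
$$
y=\cos^2(r/2),\qquad Z_m=\int y^m\,d\mu,\qquad h_m=y^m/Z_m ,
$$
so that $h_0=1$. The function $y$ is smooth on all of $M$. On the sphere it is $(1+\langle o,x\rangle)/2$. On a projective space it is $|z_0|^2/|z|^2$, in homogeneous coordinates with $o=[1:0:\dots:0]$.

*Step 1: the recursion.* We have $dy/dr=-\sin\frac r2\cos\frac r2$ and $d^2y/dr^2=\frac12-y$. Hence $|\nabla y|^2=y(1-y)$ and, by (2),
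$$
\Delta y=\frac12-y-\frac{n-1}2\,y+\frac{q-1}2\,(1-y)=\frac q2-(\delta+1)y .
$$
Both identities extend to all of $M$ by continuity. For $m\ge1$, the chain rule gives
$$
\Delta y^m=m\Big(m-1+\frac q2\Big)y^{m-1}-\lambda_m\,y^m .
$$
The left side has integral zero, so $m(m-1+\frac q2)Z_{m-1}=\lambda_mZ_m$. Dividing the last display by $Z_m$ therefore gives
$$
\boxed{\ \Delta h_m=\lambda_m\,(h_{m-1}-h_m).\ }\tag{3}
$$

*Step 2: the minimum.* Fix $x\in M$. By (3) and (A), Lemma 3 applies to $u_m(t)=P_th_m(x)$. The initial values $h_m(x)$ are nonnegative, and they vanish for all $m\ge1$ when $r(x)=\pi$. Thus
$$
P_th_m(x)\ge\mathbf P(T_m\le t),\qquad\text{with equality if } r(x)=\pi.\tag{4}
$$

*Step 3: let $m\to\infty$.* The probability measures $h_m\mu$ converge weakly to the point mass at $o$, because $y$ attains its maximum $1$ only at $o$. Indeed, outside an open neighbourhood $U$ of $o$ we have $y\le\theta$ for some $\theta\in(0,1)$. For $\theta<\eta<1$,
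$$
\int_{M\setminus U}h_m\,d\mu\le\frac{\theta^m}{\eta^m\,\mu(y>\eta)}\longrightarrow0 .
$$
Since $p_t(x,\cdot)$ is continuous, it follows that $P_th_m(x)\to p_t(x,o)$. Also, the events $\{T_m\le t\}$ decrease to $\{T\le t\}$. So (4) becomes
$$
p_t(x,o)\ge\mathbf P(T\le t),\qquad\text{with equality if } r(x)=\pi .
$$
Points with $r(x)=\pi$ exist, so (1) gives $s_n(t)=\mathbf P(T>t)$. ∎

## 3. The Gumbel limit

**Proof of Theorem 1.** Take $n$ large enough that $N=\lfloor\delta\rfloor\ge1$. We compare
$$
\delta T=\sum_{m\ge1}\Big(\frac1m-\frac1{m+\delta}\Big)E_m
\qquad\text{with}\qquad
R_N=\sum_{m=1}^N\frac{E_m}{m}.
$$

The functions $u_m(t)=(1-e^{-t})^m$ satisfy $u_m'=m(u_{m-1}-u_m)$ and $u_m(0)=0$ for $m\geq1$. Lemma 3 therefore gives Rényi's formula $\mathbf P(R_N\le t)=(1-e^{-t})^N$ for $t\geq 0$. Taking $t=\ln N+x$, we obtain the convergence in law
$$
R_N-\ln N\ \Longrightarrow\ G,\qquad\text{where}\quad \mathbf P(G\le x)=\exp(-e^{-x}).
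$$

Let $D=\delta T-R_N$. Since $\mathbf ER_N=\sum_{m\ge1}(\frac1m-\frac1{m+N})$ and $N\le\delta<N+1$, telescoping gives
$$
0\le\mathbf ED=\sum_{m\ge1}\Big(\frac1{m+N}-\frac1{m+\delta}\Big)\le\frac1{N+1}.
$$
The coefficient of $E_m$ in $D$ is $-1/(m+\delta)$ for $m\le N$, and lies in $[0,1/m]$ for $m>N$. Hence
$$
\operatorname{Var}D\le N\cdot\frac1{N^2}+\sum_{m>N}\frac1{m^2}\le\frac2N .
$$
So $D\to0$ in probability as $n\to\infty$. Since $\ln\delta-\ln N\to0$, we conclude that $\delta T-\ln\delta\Rightarrow G$.

In all four families $n/\delta=a+O(1/n)$. Therefore
$$
nT-a\ln n=\frac n\delta\,(\delta T-\ln\delta)+\Big(\frac n\delta-a\Big)\ln\delta-a\ln\frac n\delta\ \Longrightarrow\ aG-a\ln a .
$$
Distribution functions that converge to a continuous distribution function converge uniformly. By Proposition 2, uniformly in $c\in\mathbb R$,
$$
s_n\Big(\frac{a\ln n+c}{n}\Big)=\mathbf P(nT-a\ln n>c)\longrightarrow\mathbf P\Big(G>\frac ca+\ln a\Big)=\Phi(c).
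$$

Finally, $\Phi(+\infty)=0$ and $\Phi(-\infty)=1$, which gives the cutoff. For every $c>0$ we have $0<\Phi(c)<\Phi(-c)<1$, which gives strong optimality of the window. ∎

## 4. Two further results of [CP]

The proof of the main theorem is complete. Two other results of [CP] also follow quickly from Proposition 2.

**Corollary 4** (flat torus). *Let $\tilde s_n$ be the separation for Brownian motion with generator $\frac12\Delta$ on $(\mathbb R/2\mathbb Z)^n$, started at a point, with $\tilde s_n(t)=1$ for $t\le0$. Then, uniformly in $c\in\mathbb R$,*
$$
\tilde s_n\Big(\frac{2\ln n}{\pi^2}+c\Big)\longrightarrow1-\exp\big(-2e^{-\pi^2c/2}\big).
$$
*In particular, there is a $(\frac{2\ln n}{\pi^2},1)$ cutoff with strongly optimal window.*

*Proof.* Each coordinate at time $t$, multiplied by $\pi$, has the law of our process on $\mathbb S^1$ at time $v=\pi^2t/2$. For the circle, $\delta=0$ and $T=\sum_{m\geq1} E_m/m^2$. The density on the torus is the product of the $n$ coordinate densities, so Proposition 2 gives
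$$
1-\tilde s_n(t)=\mathbf P(T\le v)^n .
$$
Write $T=E_1+T'$ and condition on $T'$. By monotone convergence, as $v\to\infty$,
$$
e^{v}\,\mathbf P(T>v)=\mathbf E\min\big(e^v,e^{T'}\big)\longrightarrow\mathbf Ee^{T'}=\prod_{m\ge2}\frac{m^2}{m^2-1}=2 .
$$
For $v=\ln n+\pi^2c/2$ this gives $n\,\mathbf P(T>v)\to2e^{-\pi^2c/2}$, and the stated limit follows. Uniformity and the claims about the window follow as in Section 3. ∎

**Mean and variance.** Clearly $\mathbf ET=\sum_m\lambda_m^{-1}$ and $\operatorname{Var}T=\sum_m\lambda_m^{-2}$, with $\lambda_m=m(m+\delta)$. When $\delta$ is a positive integer, put $H_\delta=\sum_{k=1}^\delta\frac1k$. Partial fractions give
$$
\mathbf ET=\frac{H_\delta}{\delta},\qquad
\operatorname{Var}T=\frac1{\delta^2}\Big(\frac{\pi^2}{3}-\sum_{k=1}^{\delta}\frac1{k^2}-\frac{2H_\delta}{\delta}\Big).
$$
These are the formulas obtained for the covering time by Abel summation in [CP, §3.3].

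## References

[ACM] M. Arnaudon, K. Coulibaly-Pasquier, L. Miclo, *On the separation cut-off phenomenon for Brownian motions on high dimensional spheres*, arXiv:2207.06052.

[BC] M. Bénéfice, K. Coulibaly-Pasquier, *Cutoff in separation for compact harmonic manifold*, arXiv:2601.14312.

[CP] K. Coulibaly-Pasquier, *Cutoff in separation profile for the flat torus, sphere, and projective spaces*, arXiv:2603.22997.

[CY] J. Cheeger, S.-T. Yau, *A lower bound for the heat kernel*, Comm. Pure Appl. Math. 34 (1981), 465–480.

[DF] P. Diaconis, J. A. Fill, *Strong stationary times via a new form of duality*, Ann. Probab. 18 (1990), 1483–1522.

[DS] P. Diaconis, L. Saloff-Coste, *Separation cut-offs for birth and death chains*, Ann. Appl. Probab. 16 (2006), 2098–2122.

[EG] S. N. Ethier, R. C. Griffiths, *The transition function of a Fleming–Viot process*, Ann. Probab. 21 (1993), 1571–1590.

[FL] J. A. Fill, V. Lyzinski, *Strong stationary duality for diffusion processes*, arXiv:1402.5706.

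[GS] R. C. Griffiths, D. Spanò, *Diffusion processes and coalescent trees*, arXiv:1003.4650.

[He] S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.

[Hs] E. P. Hsu, *Stochastic Analysis on Manifolds*, American Mathematical Society, 2002.

[MMU] A. Mijatović, V. Mramor, G. Uribe Bravo, *A note on the exact simulation of spherical Brownian motion*, arXiv:1811.12107.

[Ré] A. Rényi, *On the theory of order statistics*, Acta Math. Acad. Sci. Hungar. 4 (1953), 191–231.

[Ta] S. Tavaré, *Line-of-descent and genealogical processes, and their applications in population genetics models*, Theoret. Population Biol. 26 (1984), 119–164.
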